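\documentclass[aps,pre,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ct}{\chi_F^{(t)}}
\newcommand{\ch}{\chi_F^{(h)}}
\newcommand{\K}{{\cal K}}
\newcommand{\E}{{\cal E}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\con}{\leftrightarrow}

\begin{document}

\title{Divergence of the transverse- and longitudinal-field fidelity
susceptibilities for the $d=2$ quantum Ising model: Rigorous bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The overlap of neighboring ground states is a standard probe of quantum
criticality. For the $d=2$ quantum Ising model, its singularity has been
inferred from numerical data and scaling hypotheses. Here we prove, without
such hypotheses, that both fidelity susceptibilities per site diverge on the
triangular and square lattices as the transverse field $\Gamma$ decreases to
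its critical value $\Gamma_c$. With $\epsilon=\Gamma-\Gamma_c$, the bounds
are $\ct\ge c\ln(1/\epsilon)$ and $\ch\ge c\epsilon^{-3/2}$. The transverse
divergence depends on the dimension: on hypercubic lattices it occurs if and
only if $d\le4$. For $d=3$ we obtain the exact exponent
$\alpha_F^{(t)}=1/2$.
\end{abstract}

\maketitle

\section{\label{s1}Introduction}

The fidelity of two ground states is the modulus of their overlap. Its
curvature in a coupling constant is widely used to locate quantum phase
transitions \cite{Zanardi06,You07,Venuti07}. We study it for the ferromagnet
\begin{equation}
{\cal H}=-\sum_{\langle ij\rangle}\sigma^z_i\sigma^z_j
-\Gamma\sum_i\sigma^x_i-H\sum_i\sigma^z_i
\end{equation}
on a periodic cluster of $N$ sites with equal sides. The lattice is
triangular or square ($d=2$), or else $\mathbb Z^d$ with $d\ge3$. In terms of
the ground states $|\Gamma,H\rangle$ and
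$F=|\langle\Gamma,0|\Gamma+\Delta\Gamma,H\rangle|$, the two fidelity
susceptibilities are
\begin{equation}
\ct=-\frac1N\,\partial^2_{\Delta\Gamma}F,\qquad
\ch=-\frac1N\,\partial^2_HF\qquad(\Delta\Gamma=H=0).
\end{equation}
They are expected to behave as $\epsilon^{-\alpha_F^{(t)}}$ and
$\epsilon^{-\alpha_F^{(h)}}$ for small $\epsilon=\Gamma-\Gamma_c>0$.

By diagonalizing triangular clusters with $N\le32$, Nishiyama
\cite{Nishiyama13} estimated $\alpha_F^{(t)}=0.752(24)$ and
$\alpha_F^{(h)}=1.81(13)$. Quantum Monte Carlo data give
$\alpha_F^{(t)}=0.750(6)$ \cite{Albuquerque10}. The most precise predictions,
$0.7401$ and $1.8670$, follow by inserting conformal-bootstrap data
\cite{Chang24} into the scaling relations $\alpha_F^{(t)}=2-d\nu$ and
$\alpha_F^{(h)}=\gamma+\nu$. All these values presuppose scaling. Even
certified bootstrap bounds \cite{Reehorst26} apply to a lattice model only if
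it has a conformal scaling limit.

To our knowledge, the divergence of $\ct$ itself has been established only
for the solvable chain \cite{Zanardi06,Damski13}. The known general
inequalities \cite{Venuti07,Brankov12} do not settle it. For the quantum
Ising model, the transition is known to be sharp \cite{BG09}, and $\gamma=1$
is known for $d\ge3$ \cite{Bjornberg13}. Much has recently been proved for
the classical model on $\mathbb Z^3$; see Refs.~\cite{DCP24,LMX26} and
references therein. That work has cubic symmetry at its disposal, whereas no
symmetry of the quantum model exchanges space and imaginary time.

Let $\chi$ be the ordinary zero-field susceptibility of the infinite lattice.
We define $\Gamma_c$ as the infimum of the fields with $\chi<\infty$; this is
the point where magnetic order sets in \cite{BG09}. From now on, $\ct$ and
$\ch$ stand for any limit point as $N\to\infty$.

\begin{theorem}
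There are constants $c,C,\epsilon_0>0$, depending only on the lattice, such
that the following holds for $0<\epsilon<\epsilon_0$.

(a) On the triangular and square lattices,
\begin{equation}
c\ln(1/\epsilon)\le\ct\le C\chi .
\end{equation}

(b) On $\mathbb Z^3$,
\begin{equation}
c\,\epsilon^{-1/2}[\ln(1/\epsilon)]^{-9/2}\le\ct\le
C\epsilon^{-1/2}[\ln(1/\epsilon)]^{1/2}.
\end{equation}

(c) On $\mathbb Z^4$, $c\ln\ln(1/\epsilon)\le\ct\le C\ln(1/\epsilon)$.
On $\mathbb Z^d$ with $d\ge5$, $\ct\le C$.

(d) On all these lattices,
\begin{equation}
c\,\epsilon^{-3/2}\le\frac{\chi^{3/2}}{4\sqrt\Gamma}\le\ch\le\frac{\chi^2}4 .
\end{equation}
\end{theorem}

The main result is the lower bound in (a). It proves the divergence, but it
does not determine the $d=2$ exponent. Part (d) and the upper bounds are short
consequences of standard inequalities.

The lower bounds for $\ct$ start from the Aizenman--Graham inequality
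\cite{AG83}; differential inequalities of this type were obtained for the
quantum model by Bj\"ornberg \cite{Bjornberg13}. We combine it with the
Schwarz and Lebowitz inequalities, in the spirit of Sokal's lower bound on the
specific heat \cite{Sokal81}. We also adapt the reflected-current argument of
Duminil-Copin and Panis \cite{DCP24}, and borrow the idea of regular scales
from Ref.~\cite{ADC21}. The new steps are to extract from each regular scale a
separate contribution to $\ct$, and to count these contributions without any
symmetry between space and time.

Section~\ref{s2} explains the method and contains the proofs.
Section~\ref{s3} summarizes them and states what remains open.

\section{\label{s2}Analytical results}

Constants $c,C>0$ depend only on the lattice and may change from line to line.
The symbol $|x|$ denotes graph distance. The triangular lattice is identified
with $\mathbb Z^2$ through two basis vectors at $60^\circ$.

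\subsection{Method: Space-time representation}

Write $\sigma_v=\sigma^z_v$ and $X_v=\sigma^x_v$. Let $\Omega$ be the positive
ground state at $H=0$, let $\K$ be ${\cal H}$ minus its ground-state energy,
and put $[O]=(O-\av O)\Omega$. Perturbation theory gives \cite{You07}
\begin{equation}
\label{pert}
\ct=\frac1N\Big\|\K^{-1}\sum_v[X_v]\Big\|^2,\qquad
\ch=\frac1N\Big\|\K^{-1}\sum_v[\sigma_v]\Big\|^2 .
\end{equation}
We set $G(x,t)=\av{\sigma_0e^{-|t|\K}\sigma_x}$, $g(t)=\sum_xG(x,t)$ and
$Q(t)=\sum_xG(x,t)^2$. Then
\begin{equation}
\chi=\int g\,dt,\qquad B=\int Q\,dt,\qquad M=\int|t|\,Q\,dt
\end{equation}
are the susceptibility, the bubble diagram and its first moment in time. Time
integrals run over $\mathbb R$ unless limits are shown.

The Trotter formula with step $\delta$ produces a classical ferromagnet. Its
couplings are $J=\delta$ on spatial bonds and $e^{-2J}=\tanh\Gamma\delta$ on
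temporal bonds. We use the following classical inequalities, in which a
semicolon denotes a covariance.

(i) Griffiths \cite{Griffiths}: spin products have nonnegative expectations
and covariances. In particular, $G$ decreases with $\Gamma$.

(ii) Lebowitz \cite{Lebowitz74}:
$\av{\sigma_x\sigma_y;\sigma_u\sigma_v}\le
\av{\sigma_x\sigma_u}\av{\sigma_y\sigma_v}
+\av{\sigma_x\sigma_v}\av{\sigma_y\sigma_u}$.

(iii) Simon--Lieb \cite{SimonLieb}: for $x\in S$,
\begin{equation}
\label{SL}
\av{\sigma_x\sigma_y}\le\av{\sigma_x\sigma_y}_S+
\sum_{u\in S,\,v\notin S}\av{\sigma_x\sigma_u}_S\tanh J_{uv}\,
\av{\sigma_v\sigma_y}.
\end{equation}
Here $\av\cdot_S$ refers to the model restricted to $S$, and the first term is
absent if $y\notin S$.

(iv) Messager--Miracle-Sol\'e \cite{MMS}: if two points lie on one side of a
mirror, reflecting one of them cannot increase their correlation. Hence
$G(x,t)$ is nonincreasing in $|t|$, and
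\begin{equation}
\label{MMS}
G(x,t)\le G(y,t)\qquad(|x|\ge d|y|).
\end{equation}
On the triangular lattice one uses the mirrors that bisect bonds. They give
$G((x_1+x_2,0),t)\le G(x,t)\le G((x_1,0),t)$ for $x_1\ge x_2\ge0$, as on the
square lattice.

For $\Gamma>\Gamma_c$, the boundary sum in Eq.~(\ref{SL}) is arbitrarily small
for suitable large boxes. Therefore $G$ converges as $N\to\infty$, and it
decays exponentially, uniformly in $N$. Operator estimates below are made at
finite $N$. We then take $N\to\infty$ along a subsequence, and the uniform
decay justifies the limits of the sums. By (ii) and a rescaling of time,
$0\le\partial(\Gamma\chi)/\partial(1/\Gamma)\le C(\Gamma\chi)^2$ for every
$N$. Thus $\chi$ is continuous for $\Gamma>\Gamma_c$, and
\begin{equation}
\label{chilow}
\chi\ge c/\epsilon .
\end{equation}
In particular, we may assume that $\chi$ is large.

For a real function $O$ of the spins $\sigma$,
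\begin{equation}
\label{Dir}
\av{[O],\K[O]}=\frac\Gamma2\sum_{y,\sigma}\Omega(\sigma)\Omega(\sigma^y)
(\nabla_yO)^2\le\frac\Gamma2\sum_y\av{(\nabla_yO)^2},
\end{equation}
where $\sigma^y$ has spin $y$ flipped and $\nabla_yO=O(\sigma^y)-O(\sigma)$.
The spatial Fourier transform of $G$ has the form
$\hat G(k,t)=\int e^{-E|t|}d\rho_k(E)$ with $\rho_k\ge0$, and
\begin{equation}
\label{IR}
\int E\,d\rho_k\le2\Gamma,\qquad
\chi(k)\equiv2\int\frac{d\rho_k}E\le\min\Big(\chi,\frac C{|k|^2}\Big).
\end{equation}
The first bound follows from Eq.~(\ref{Dir}). The second is the infrared
bound, known for $\mathbb Z^d$ \cite{IRB,Bjornberg13}.

For the triangular lattice, the infrared bound follows from a one-direction
version of the argument of Ref.~\cite{IRB}. Let $e$ be a bond vector and $e'$
the shortest lattice vector perpendicular to it. For real, finitely supported
$w$, put
\[
D_n=\beta^{-1/2}\sum_lw_l\int_0^\beta
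[\sigma(le'+(n+1)e,t)-\sigma(le'+ne,t)]\,dt .
\]
One mirror bisects all the bonds in $D_0$, so Gaussian domination gives
$\av{D_0^2}\le\sum_lw_l^2$. For $n\ne0$, $-D_n$ is a mirror image of $D_0$, so
reflection positivity gives $\av{D_0D_n}\le0$. Since $\sum_n\av{D_0D_n}$
telescopes to zero, we have $\sum_n|\av{D_0D_n}|\le2\sum_lw_l^2$. Letting
$\beta\to\infty$ and taking Fourier transforms, we find
$(1-\cos k\cdot e)\chi'(k)\le C$. Here $\chi'$ is the Fourier sum of
$\int G\,dt$ over the sublattice spanned by $e$ and $e'$. This sublattice has
index two, so $\chi'(k)\ge\chi(k)/2$. Two choices of $e$ give Eq.~(\ref{IR}).

The spectral representation implies
\begin{gather}
\label{sp1}
\hat G(k,0)^2\le\Gamma\chi(k),\qquad \hat G(k,t)\le\frac{\chi(k)}{2|t|},\\
\label{sp2}
\int\hat G(k,t)^2dt\ge\frac{\hat G(k,0)^3}{2\Gamma},\qquad
\int|t|\,\hat G(k,t)^2dt\le\frac{\chi(k)^2}8 .
\end{gather}
These follow, in order, from the Schwarz inequality, monotonicity in $|t|$,
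Jensen's inequality, and $(E+E')^2\ge4EE'$. In particular,
$g(0)\le C\chi^{1/2}$ and $B\ge c$.

Finally, for $L$ a power of two, let $f$ be the uniform probability on
$\{0,\dots,L-1\}^d$. Define the block spin $m=\sum_xf(x)\sigma_x$, its
translates $m_y$, and
\[
a_L(t)=\av{m\,e^{-|t|\K}m}=\int dk\,|\hat f(k)|^2\hat G(k,t),
\]
where $dk$ is the normalized measure on the Brillouin zone. A larger block
spin is an average of smaller ones, so $a_{2L}\le a_L$. Using
$|\hat f|^2\le\prod_i\min[1,C(Lk_i)^{-2}]$ and Eqs.~(\ref{MMS}), (\ref{IR})
and (\ref{sp1}), we obtain
\begin{gather}
\label{a1}
G(x,t)\le a_L(t)\quad(|x|\ge d^2L),\qquad a_L(t)\le a_L(0)\le CL^{1-d},\\
\label{a2}
a_L(t)\le CL^{-1/4}|t|^{-3/4}\qquad(d=2).
\end{gather}
The last bound uses $\hat G\le C|k|^{-7/4}|t|^{-3/4}$.

\subsection{Analysis of $\ch$, and upper bounds on $\ct$}

Equation~(\ref{pert}) reads $\ch=\int E^{-2}d\rho_0=\int_0^\infty t\,g\,dt$.
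H\"older's inequality gives $\chi/2\le(2\Gamma)^{1/3}(\ch)^{2/3}$. Cutting
along a time slice in Eq.~(\ref{SL}) gives $g(t+s)\le g(t)g(s)$ for $t,s>0$,
and integration over $t$ and $s$ yields $\ch\le\chi^2/4$. With
Eq.~(\ref{chilow}), this proves (d).

Since $[{\cal H}]=0$, we have
$\Gamma\sum_v[X_v]=-\sum_{\langle uv\rangle}[\sigma_u\sigma_v]$. By (ii),
Eq.~(\ref{sp2}) and Eq.~(\ref{IR}),
\begin{equation}
\ct\le CM\le C\int dk\,\min(\chi,|k|^{-2})^2 .
\end{equation}
The right side is at most $C\chi$, $C\chi^{1/2}$, $C\ln\chi$ and $C$ for
$d=2$, $3$, $4$ and $d\ge5$, respectively. Bj\"ornberg
\cite[Theorem~1.3]{Bjornberg13} proved $\chi\le C\epsilon^{-1}\ln(1/\epsilon)$
for $d=3$ and $\chi\le C\epsilon^{-1}$ for $d\ge4$. All the upper bounds in
the theorem follow.

\subsection{Bounding $\ct$ by the bubble diagram}

The first lemma is a special case of the Aizenman--Graham inequality
\cite{AG83}. We include a proof of the form that we need.

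\begin{lemma}
\label{lAG}
For a finite classical Ising ferromagnet in zero field,
\[
\av{\sigma_x\sigma_z}\av{\sigma_y\sigma_z}\le
\av{\sigma_x\sigma_y}\av{\sigma_y\sigma_z}^2+
\sum_{(u,v)}\tanh J_{uv}\,\av{\sigma_x\sigma_y;\sigma_u\sigma_v}
\av{\sigma_v\sigma_z}^2,
\]
where the sum is over ordered bonds.
\end{lemma}

\emph{Proof.}
Let $P^A$ be the weight of two random currents with sources $A$ and
$\emptyset$, normalized to total mass $\av{\sigma_A}$. Connections refer to
the sum of the currents. The switching lemma \cite{Aizenman82} states that
$P^A[u\con v]=\av{\sigma_A\sigma_u\sigma_v}\av{\sigma_u\sigma_v}$.

Write the left side as $P^{xz}[1]\,\av{\sigma_y\sigma_z}$ and condition on the
cluster of $x$, which contains $z$. Clusters that contain $y$ contribute
$\av{\sigma_x\sigma_y}\av{\sigma_y\sigma_z}^2$. For the other clusters, apply
Eq.~(\ref{SL}) to $\av{\sigma_y\sigma_z}$, with $S$ the complement of the
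cluster. Their contribution is at most
\[
\sum_{(u,v)}\tanh J_{uv}\,\av{\sigma_v\sigma_z}\,
P^{xzyu}[x\con z,\ x\con v,\ y\con u,\ x\not\con y].
\]
Now condition on the cluster of $y$ instead, and let $S'$ be its complement.
Switching in $S'$ gives the factor
$\av{\sigma_x\sigma_v}_{S'}\av{\sigma_v\sigma_z}_{S'}
\le\av{\sigma_x\sigma_v}_{S'}\av{\sigma_v\sigma_z}$. The last weight is
therefore at most $\av{\sigma_v\sigma_z}P^{xyuv}[u\not\con v]$. By switching,
$P^{xyuv}[u\not\con v]=\av{\sigma_x\sigma_y;\sigma_u\sigma_v}$. \hfill$\Box$

In the Trotter model, a temporal bond variable inserts the operator
$e^{-2\Gamma\delta X_v}$, and it occurs with two orientations. As
$\delta\to0$, the bond sum in Lemma~\ref{lAG} thus becomes a sum and time
integral of
\begin{equation}
\E_v=\sum_{u:\,|u-v|=1}\sigma_u\sigma_v-4\Gamma X_v .
\end{equation}
This operator has two useful properties:
\begin{equation}
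\label{Eprop}
\av{[\E_u],e^{-t\K}[\E_v]}\ge0\quad(t>0),\qquad
\sum_v[\E_v]=-6\Gamma\sum_v[X_v].
\end{equation}
The first follows from (i), and the second from $[{\cal H}]=0$. Put
\[
U(z,t)=\sum_xf(x)G(z-x,t),\qquad
T(v,s)=\av{[\E_v],e^{-|s|\K}[m^2]}\ge0 .
\]
Place $x$ and $y$ at time zero and average them with $f$. Lemma~\ref{lAG}
becomes
\begin{equation}
\label{key}
U(z,t)^2\le\sum_yf(y)U(y,0)\,G(z-y,t)^2+
\sum_v\int ds\,T(v,s)\,G(z-v,t-s)^2 .
\end{equation}
Note that $\sum_yf(y)U(y,0)=a_L(0)$.

\begin{lemma}
\label{lM}
For $d\ge3$, $M\le CB^2(1+\ct)$. For $d=2$, $M\le CB^2(1+\ct)^3\ln\chi$.
\end{lemma}

\emph{Proof.}
Let $Q_L(t)=\sum_zU(z,t)^2$ and $M_L=\int|t|Q_L\,dt\le M$, and put
$\bar T(s)=\sum_vT(v,s)$. Sum Eq.~(\ref{key}) over $z$ and integrate against
$|t|\le|t-s|+|s|$. This gives
\[
M_L\le\Big[a_L(0)+\int\bar T\,ds\Big]M+B\int|s|\,\bar T\,ds .
\]
We have $\bar T(s)=\av{V,e^{-|s|\K}\Phi}$ with $V=N^{-1/2}\sum_v[\E_v]$ and
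$\Phi=N^{-1/2}\sum_y[m_y^2]$. By Eq.~(\ref{Eprop}),
$\|\K^{-1}V\|^2=36\Gamma^2\ct$. By (ii),
$\av{\Phi,e^{-t\K}\Phi}\le2\int dk\,|\hat f|^4\hat G^2\le2Q_L(t)$. Hence
$\|\Phi\|^2\le2Q_L(0)$ and $\|\K^{-1}\Phi\|^2\le M$. The Schwarz inequality
now yields
\begin{equation}
\label{ML}
M_L\le\Big[a_L(0)+C\sqrt{\ct Q_L(0)}\Big]M+CB\sqrt{\ct M}.
\end{equation}
Choose the smallest $L$ for which the bracket is at most $1/2$. Then
\[
M\le CB^2\ct+4(M-M_L),\qquad
M-M_L\le C\int dk\,\min(1,L^2|k|^2)\,\chi(k)^2 .
\]

For $d\ge3$, Eqs.~(\ref{IR}) and (\ref{sp1}) give $Q_L(0)\le C/L$ and
$M-M_L\le CL$. Thus $L\le C(1+\ct)$, and the claim follows.

For $d=2$, Eq.~(\ref{sp2}) gives $\int dk\,\hat G(k,0)^3\le CB$. Since
$\int dk\,|\hat f|^6\le L^{-2}$, H\"older's inequality gives
$Q_L(0)\le C(B/L)^{2/3}$. Thus $L\le CB(1+\ct)^{3/2}$, while
$M-M_L\le CL^2\ln\chi$. \hfill$\Box$

\subsection{Analysis of the correlation length, and the cases $d=3,4$}

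A lower bound on $M$ requires an upper bound on the spatial spread
$\xi=\chi^{-1}\sum_x|x|\int G\,dt$. We obtain it by the random-set argument
of Ref.~\cite{DCP24}. Temporal bonds become infinitely strong as $\delta\to0$,
so we build the random set from time segments of unit length.

\begin{lemma}
\label{lxi}
For $d=2$, $3$ and $4$, respectively, $\xi$ is at most $C\chi^{3/4}$,
$C(\chi\ln\chi)^{1/2}$ and $C\chi^{1/2}$.
\end{lemma}

\emph{Proof.}
Put $p(r)=\sup_{|x|\ge r}G(x,0)$. Let $\theta$ be the reflection in the
lattice hyperplane $\Pi=\{x_1=n\}$, with $n\ge1$; on the triangular lattice
this is a row. Take the Trotter model with integer $1/\delta$ in a symmetric
box with free boundaries. Fold a single current onto the side $x_1\le n$, and
let connections refer to the folded current. Let $Z^A$ be the weight of
currents with sources $A$, normalized to mass $\av{\sigma_A}$. For $w$ and $u$
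on this side, the switching lemma for folded currents \cite{ADTW19,DCP24}
states that
\begin{equation}
\label{fold}
Z^{wu}[u\con\Pi]=\av{\sigma_w\sigma_{\theta u}}.
\end{equation}

Call a segment $\{x\}\times[l,l+1]$, $l\in\mathbb Z$, bad if one of its points
lies on or is connected to $\Pi$. We first claim that, for a sourceless current
on any symmetric subgraph,
\begin{equation}
\label{bad}
Z^\emptyset[\text{the segment is bad}]\le Cp(n-x_1),
\end{equation}
up to an error that vanishes with $\delta$. Indeed, a path from $\Pi$ first
meets the segment either at an endpoint or through a spatial bond $uw$, with
$w$ in the segment. Equation~(\ref{fold}) bounds the first case. In the
second, remove one unit of current from the bond or from its image. The weight
is then at most
$2\delta Z^{wu}[u\con\Pi]=2\delta\av{\sigma_w\sigma_{\theta u}}$. There are at
most $C/\delta$ such bonds, and (i) gives Eq.~(\ref{bad}).

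Let $S_0$ be the set of points with $x_1<n$ that are not connected to $\Pi$ in
a sourceless current. Let $S\subset S_0$ be the union of the segments that are
not bad. Given $S_0$, the current inside $S_0$ is a free sourceless current.
Thus, for a segment $I$ at distance $r$ from $\Pi$,
\begin{align*}
Z^\emptyset\big[\av{\sigma_0\sigma_u}_{S_0}\,1_{0,u\in S_0}\,
1_{I\text{ bad}}\big]
&=Z^{0u}[0\not\con\Pi,\ I\text{ bad}]\\
&\le Cp(r)\,[\av{\sigma_0\sigma_u}-\av{\sigma_0\sigma_{\theta u}}].
\end{align*}
For the inequality, condition on the cluster of $0$, apply Eq.~(\ref{bad})
outside this cluster and its image, and then use Eq.~(\ref{fold}).

Apply Eq.~(\ref{SL}) to $S$ and a target $y$ with $y_1\ge n$, and average over
the current. The origin is outside $S$ with probability at most $Cp(n)$. Every
bond leaving $S$ ends in a bad segment. Spatial bonds carry a factor at most
$\delta$, and temporal bonds leave $S$ only at integer times. Let
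$\delta\to0$, let the box grow, and sum over the targets with weight $y_1$.
For $\Xi=\sum_y\max(y_1,0)\int G(y,t)\,dt$, the result is
\begin{gather*}
[1-Cp(n)](\Xi-n\chi)\le\varphi_n(\Xi+n\chi),\\
\varphi_n=C\sum_{r\ge1}p(r-1)\,[\lambda(n-r)-\lambda(n+r)],
\end{gather*}
where
$\lambda(l)=\sum_{x:x_1=l}[\int G(x,t)\,dt+\sum_{t\in\mathbb Z}G(x,t)]$. If
$Cp(n)$ and $\varphi_n$ are both at most $1/4$, then $\Xi\le2n\chi$. Lattice
symmetry then gives $\xi\le Cn$.

We have $\sum_l\lambda(l)\le2\chi+g(0)\le C\chi$ and
$\lambda(l+2)\le\lambda(l)$ for $l\ge0$. Hence $\lambda(l)\le C\chi/l$ for
$l\ge1$. Average $\varphi_n$ over $R<n\le2R$. For $r\le R/2$, the differences
telescope, and their average is at most $Cr\chi/R^2$. The terms with $r>R/2$
total at most $C\chi\,p(\lfloor R/2\rfloor)$. Since $p$ is nonincreasing, some
$n$ in this range satisfies
\[
\varphi_n\le C\chi R^{-2}\sum_{r\le R}r\,p(r-1).
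\]
For $d=2$, Eq.~(\ref{MMS}) bounds the sum by $Cg(0)\le C\chi^{1/2}$.
Equation~(\ref{a1}) gives $p(r)\le Cr^{1-d}$, so the sum is at most $C\ln R$
for $d=3$ and at most $C$ for $d=4$. Taking $R$ of the stated size completes
the proof. \hfill$\Box$

Each of the regions $|x|>8\xi$, $|t|>4\chi$ and $|t|<1$ carries at most one
eighth of $\chi$. This follows from the definition of $\xi$, from part (d),
and from $g(0)\le C\chi^{1/2}$, respectively. On the remaining region, the
Schwarz inequality with weight $|t|$ gives
\begin{equation}
\label{Mlow}
M\ge\frac{c\,\chi^2}{(1+\xi)^d\ln\chi}.
\end{equation}

For $d=3$, this is at least $c\chi^{1/2}(\ln\chi)^{-5/2}$. Also,
$B\le\int dk\,\hat G(k,0)\chi(k)\le C\int dk\,\chi(k)^{3/2}\le C\ln\chi$.
Lemma~\ref{lM} therefore gives $\ct\ge c\chi^{1/2}(\ln\chi)^{-9/2}$. With
Eq.~(\ref{chilow}), this proves (b).

For $d=4$, $B$ is bounded. Equation~(\ref{IR}) gives
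$\sum_{|x|\le r}\int G\,dt\le Cr^2$, so we may also discard the region
$|x|<c\chi^{1/2}$ in deriving Eq.~(\ref{Mlow}). Hence the shell
$c\chi^{1/2}\le|x|\le C\chi^{1/2}$ contributes at least $c/\ln\chi$ to $M$.
Apply this at the larger fields at which $\chi=K^l$, with $l=1,2,\dots$ and
$K$ a large constant. The shells are disjoint, and $G$ increases as $\Gamma$
is lowered. Thus $M\ge c\ln\ln\chi$, and Lemma~\ref{lM} proves (c).

\subsection{Divergence of $\ct$ for $d=2$}

For $d=2$, Lemmas~\ref{lM} and \ref{lxi} and Eq.~(\ref{Mlow}) give
\begin{equation}
\label{alt}
\chi^{1/2}\le CB^2(1+\ct)^3(\ln\chi)^2 .
\end{equation}
It remains to show that a large bubble diagram also forces $\ct$ to be large.

For $L=2^j$, define
\begin{equation}
s_j=La_L(0),\qquad b_j=L\int a_L(t)^2dt .
\end{equation}
The spectral measure of $a_L$ has first moment at most $2\Gamma/L^2$.
Jensen's inequality and Eqs.~(\ref{a1}) and (\ref{a2}) give
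\begin{equation}
\label{sb}
cs_j^3\le b_j\le Cs_j^{2/3}\le C .
\end{equation}
Put $q(x)=\int G(x,t)^2dt$ and $B_R=\sum_{|x|\le R}q(x)$. By Eq.~(\ref{a1}),
\begin{equation}
\label{qb}
q(x)\le2^{-i}b_i\quad(|x|\ge2^{i+2}),\qquad
B_{2^{i+2}}\le C\sum_{l\le i}2^lb_l .
\end{equation}

We also split $\ct$ by energy. Let $\mu(u)=u/(1+u)^2$ and
$Y_j=\av{V,\K^{-2}\mu(2^j\K)V}$, with $V$ as in Lemma~\ref{lM}. Since
$\sum_j\mu(2^jE)\le C$ for all $E>0$,
\begin{equation}
\label{Ysum}
\sum_{j\ge0}Y_j\le C\ct .
\end{equation}
Call the scale $j$ \emph{regular} if
\begin{equation}
\label{reg}
b_i\le2^{7(j-i)/8}b_j\quad(0\le i\le j),\qquad
b_i\le2^{(i-j)/4}b_j\quad(i\ge j).
\end{equation}

\begin{lemma}
\label{lreg}
There is a constant $j_0$ such that $Y_j\ge c\,b_j^{-1/3}$ for every regular
$j\ge j_0$.
\end{lemma}

\emph{Proof.}
Let $L=2^j$. Put $D(v)=\int T(v,s)\,ds=2\av{[\E_v],\K^{-1}[m^2]}\ge0$ and
$W(v)=\sum_zf(z)q(v-z)$. Average Eq.~(\ref{key}) over $z$ with $f$ and
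integrate over $t$. By Jensen's inequality,
\begin{equation}
\label{static}
\frac{b_j}L\le a_L(0)\max_vW(v)+\sum_vW(v)D(v).
\end{equation}
Equations~(\ref{qb}) and (\ref{reg}) imply, for $R=L,2L,4L,\dots$,
\begin{equation}
\label{Wb}
W(v)\le C\frac{b_j}L\Big(1+\frac{|v|}L\Big)^{-3/4},\qquad
B_{4R}\le CLb_j\Big(\frac RL\Big)^{5/4}.
\end{equation}

Next we bound the sum of $D$ over a ball. Let $n_R$ be the number of sites
with $|y|\le R$, and set
\[
\Psi=\sum_{|y|\le R}[m_y^2],\qquad \Theta=\sum_{|v|\le2R}[\E_v].
\]
Since $D\ge0$, translation invariance gives
$n_R\sum_{|v|\le R}D(v)\le2\av{\Theta,\K^{-1}\Psi}$. Use the Schwarz
inequality with weight $\mu(L\K)$, together with $1/\mu(u)\le2(u+1/u)$:
\[
\av{\Theta,\K^{-1}\Psi}^2\le
2\av{\Theta,\K^{-2}\mu(L\K)\Theta}\,
\big[L\av{\Psi,\K\Psi}+L^{-1}\av{\Psi,\K^{-1}\Psi}\big].
\]
We estimate the three matrix elements in turn.

First, $E^{-2}\mu(LE)=LE^{-1}(1+LE)^{-2}$ is the Laplace transform of a
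nonnegative function. By Eq.~(\ref{Eprop}), every term in the double sum over
sites is nonnegative. Extending one sum to the whole lattice gives
$\av{\Theta,\K^{-2}\mu(L\K)\Theta}\le n_{2R}Y_j$.

Second, flipping spin $x$ changes $\sum_{|y|\le R}m_y^2$ by $-4\sigma_x$ times
$\sum_{|y|\le R}f(x-y)m_y$, with the $\sigma_x$ term omitted from the latter
sum. By (i), restoring that term can only increase the second moment.
Equation~(\ref{Dir}) and Jensen's inequality then give
$\av{\Psi,\K\Psi}\le8\Gamma n_Ra_L(0)$.

Third, (ii) and Jensen's inequality give
\[
\av{\Psi,\K^{-1}\Psi}\le2\sum_{|y|,|y'|\le R}\int_0^\infty
\av{m_ye^{-t\K}m_{y'}}^2dt\le n_RB_{4R}.
\]

Combining these estimates with Eqs.~(\ref{sb}) and (\ref{Wb}), we obtain
\[
\sum_{|v|\le R}D(v)\le CY_j^{1/2}\Big(s_j+\frac{B_{4R}}L\Big)^{1/2}
\le CY_j^{1/2}b_j^{1/6}\Big(\frac RL\Big)^{5/8}.
\]
Insert this into Eq.~(\ref{static}) and sum over dyadic shells. The sum
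converges because $5/8<3/4$. Dividing by $b_j/L$ leaves
$1\le C/L+CY_j^{1/2}b_j^{1/6}$, which proves the lemma. \hfill$\Box$

Regular scales could be sparse if $b_j$ oscillated strongly. The next lemma
limits the oscillations. It rests on the locality of commutators, as in proofs
of Goldstone's theorem \cite{KRS66}.

\begin{lemma}
\label{lmono}
If $0\le i\le j$, then $b_i\ge c\,b_j^{20}$.
\end{lemma}

\emph{Proof.}
Define
\[
\zeta(\ell)=\int\frac{E\,d\rho_0(E)}{1+E^2\ell^2}.
\]
This function is nonincreasing, and $\ell^2\zeta(\ell)$ is nondecreasing.

We first bound $\zeta(L)$ from below for $L=2^j$. At $t_1=s_jL/(4\Gamma)$, the
first-moment bound gives $a_L(t_1)\ge s_j/(2L)$. At $t_2=CLs_j^{-4/3}$, with
$C$ large, Eq.~(\ref{a2}) gives $a_L(t_2)\le s_j/(4L)$. Every $G(x,t)$ is
nonincreasing in $t>0$, and $a_L$ is a combination of these functions with
coefficients in $[0,L^{-2}]$. Hence
\[
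\frac{s_jL}4\le g(t_1)-g(t_2)\le t_2\int Ee^{-Et_1}d\rho_0
\le Ct_2\,\zeta(t_1).
\]
Thus $\zeta(t_1)\ge cs_j^{7/3}$. Since $t_1/L=s_j/(4\Gamma)\le C$, it follows
that $\zeta(L)\ge cs_j^{13/3}$.

We next bound $\zeta(\ell)$ from above for $\ell=2^i$. Let
$\sigma_x(t)=e^{it{\cal H}}\sigma_xe^{-it{\cal H}}$, with $t\ge0$. For a block
spin $m$ of any side $R$, translation invariance gives
\[
2\Big|\int\sin(Et)\,d\rho_0\Big|
=\Big|\sum_x\av{\sigma_x(t)m-m\sigma_x(t)}\Big| .
\]
The Lieb--Robinson bound \cite{LR72} provides a constant $v_0$ such that the
commutator of $\sigma_x(t)$ and $\sigma_y$ has norm at most $Ce^{-|x-y|}$ for
$|x-y|\ge v_0t$. Let $R$ be the smallest power of two that is at least
$\max(\ell,v_0t)$. Sites outside the block and its eight neighboring blocks
contribute at most $C$. By the Schwarz inequality, these nine blocks
contribute at most $18R^2a_R(0)\le18R^2a_\ell(0)$. Since
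$\ell^2a_\ell(0)\ge1$,
\[
\Big|\int\sin(Et)\,d\rho_0\Big|\le C(\ell+t)^2a_\ell(0).
\]
Integration against $e^{-t/\ell}$ yields
$\ell^2\zeta(\ell)\le C\ell^3a_\ell(0)$, that is, $\zeta(\ell)\le Cs_i$.

Therefore $s_i\ge c\,\zeta(\ell)\ge c\,\zeta(L)\ge cs_j^{13/3}$. By
Eq.~(\ref{sb}), $b_i\ge cs_j^{13}\ge cb_j^{20}$. \hfill$\Box$

\emph{Proof of the lower bound in (a).}
Let $h_j=\log_2(C_0/b_j)$, with $C_0$ large enough that $h_j\ge1$ for all $j$.
By Lemma~\ref{lmono}, $h_i\le C_1h_j$ for $i\le j$. By Lemma~\ref{lreg},
$Y_j\ge ch_j$ for regular $j\ge j_0$.

We show that each regular scale pays for the gap to a lower one. Let
$j\ge j_0$ be regular and put $l=\lceil4C_1h_j\rceil$. If $j<l$, then
$Y_j\ge cj$. Otherwise, put $k=j-l$, and let $j'$ minimize $h_i+|i-k|/4$ over
$i\ge0$. Comparison with $i=k$ gives $|j'-k|<4h_k\le l$, so $0<j-j'<2l$.
Minimality also gives $h_i\ge h_{j'}-|i-j'|/4$ for all $i$, so $j'$ is
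regular. In this case $Y_j\ge c(j-j')$. Iterating and using Eq.~(\ref{Ysum}),
we find
\begin{equation}
\label{count}
j\le C(1+\ct)\qquad\text{for every regular }j .
\end{equation}

Since $a_L\le g/L^2$, we have $b_j\le C\chi^{3/2}8^{-j}$. Hence $2^{7j/8}b_j$
attains its maximum at some $j_*$, which is regular by Eq.~(\ref{reg}). In the
bound $B\le C\sum_j2^jb_j$, the terms with $2^j>\chi$ total at most $C$. The
others total at most $C\chi^{1/8}2^{7j_*/8}b_{j_*}$. Thus
$B\le C\chi^{1/8}2^{j_*}$, and Eq.~(\ref{alt}) becomes
\begin{equation}
\label{final}
\chi^{1/4}\le C\,4^{j_*}(1+\ct)^3(\ln\chi)^2 .
\end{equation}
Taking logarithms and using Eq.~(\ref{count}) gives $\ct\ge c\ln\chi-C$.
Equation~(\ref{chilow}) completes the proof. \hfill$\Box$

\subsection{Analysis of the critical exponents}

For $d=3$, the theorem shows that $\alpha_F^{(t)}$ exists and equals $1/2$.
This confirms the prediction $2-d\nu$ with the mean-field value $\nu=1/2$.

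For $d=2$, whenever the exponents exist, they obey
\begin{equation}
0\le\alpha_F^{(t)}\le\gamma,\qquad
\frac32\le\frac32\gamma\le\alpha_F^{(h)}\le2\gamma .
\end{equation}
With the bootstrap value $\gamma=1.2371$ \cite{Chang24}, the longitudinal
bound reads $\alpha_F^{(h)}\ge1.855$. This is within one percent of the
scaling prediction. It lies above the central value of
Ref.~\cite{Nishiyama13}, but inside the quoted error.

The proof also gives a conditional power law for $d=2$. Suppose that
$G(x,0)\le C|x|^{-1-\eta}$ uniformly for $\Gamma>\Gamma_c$, with some
$0<\eta<1$. Then $s_j\le C2^{-\eta j}$. Equations~(\ref{sb}) and (\ref{Ysum})
and Lemma~\ref{lreg} give $4^{j_*}\le C(1+\ct)^{9/\eta}$. By
Eq.~(\ref{final}),
\begin{equation}
\liminf_{\epsilon\to0}\frac{\ln\ct}{\ln(1/\epsilon)}\ge
\frac{\eta}{12(\eta+3)}>0 .
\end{equation}
We have not proved this hypothesis on $G$.

\section{\label{s3}Summary and discussions}

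We have proved that both fidelity susceptibilities per site of the triangular-
and square-lattice quantum Ising ferromagnets diverge as
$\Gamma\downarrow\Gamma_c$. The bounds hold for every limit point as
$N\to\infty$. Consequently, the height of the finite-size peak of $\ct$, which
is the quantity extrapolated in diagonalization studies, tends to infinity
with $N$.

The closing of the gap alone does not produce this divergence. On
$\mathbb Z^d$, $\ct$ diverges for $d\le4$ and stays bounded for $d\ge5$,
whereas $\ch$ diverges in every dimension considered. For $d=3$ the transverse
singularity is determined up to logarithms.

For $d=2$, our transverse bound is logarithmic, and so it is far from the
expected exponent $0.74$. There is a heuristic reason. The many-component
limit of the model has $\nu=1$, for which $2-d\nu$ vanishes, and it saturates
the infrared and bubble estimates at the level of exponents. A power law
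should thus require an input that distinguishes the Ising model from this
limit, such as a positive anomalous dimension. That problem remains open, as
do the scaling relations for $d=2$ and the approach from the ordered phase.

\end{document}
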